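\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{awlog}[thm]{Additional Assumption}
\newtheorem{setup}[thm]{Setup and Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem-plain}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\sC}{\mathscr C}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
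\newcommand{\frP}{\mathfrak P}
\newcommand{\reg}[1]{{#1}_{\mathrm{reg}}}
\newcommand{\sing}[1]{{#1}_{\mathrm{sg}}}
\newcommand{\Olog}[1]{\Omega_Y^{#1}(\log E)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GK}{GKdim}

\title[Nakai's conjecture in codimension three]{Nakai's conjecture for log canonical singularities in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex log canonical variety whose differential operators are generated by functions and vector fields.
We prove that the singular locus of $X$ has codimension at least four.
In particular, Nakai's conjecture holds for all log canonical threefolds, including those that are not Cohen--Macaulay.
The main step is a smoothness criterion of Lipman--Zariski type which allows one vector field more than the dimension.
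\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex algebraic variety, $\sD_X$ its sheaf of differential operators in the sense of Grothendieck, and $\Delta_X \subset \sD_X$ the subalgebra generated by $\sO_X$ and the tangent sheaf $\sT_X$.
If $X$ is smooth, then $\Delta_X = \sD_X$.
Nakai's conjecture asserts the converse.
It has been verified for several classes of varieties, among them:
\begin{itemize}
\item irreducible curves~\cite{MV73} and varieties with smooth normalization~\cite{Tra99},
\item cones over plane curves~\cite{Sin86},
\item quotients of affine space by finite linear groups~\cite{Ish85}.
\end{itemize}

Becker~\cite{Bec78} and Rego~\cite{Reg77} observed that Nakai's conjecture implies the Lipman--Zariski conjecture, according to which a variety with locally free tangent sheaf is smooth.
A singular normal surface with free tangent sheaf has recently been announced~\cite{OAI26}, and such a surface violates both conjectures.
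The problem is thus to decide for which singularities they remain valid.
For the Lipman--Zariski conjecture, log canonicity is sufficient~\cite{Dru14, GK14}.

\begin{ques}[Nakai's conjecture for log canonical varieties] \label{ques}
Is every log canonical variety $X$ with $\Delta_X = \sD_X$ smooth?
\end{ques}

We answer this question up to codimension three, under a weaker hypothesis.

\begin{thm}[Smoothness in codimension three] \label{main}
Let $X$ be a log canonical variety.
If $\sD_X$ is locally finitely generated as a right $\Delta_X$-module, then $\sing X$ has codimension at least four in $X$.
\end{thm}

\begin{cor}[Nakai's conjecture for threefolds] \label{threefolds}
A log canonical variety $X$ of dimension at most three is smooth if and only if $\Delta_X = \sD_X$.
\end{cor}

The singularities are not required to be isolated, rational, Cohen--Macaulay or quasi-homogeneous.
For instance, the corollary applies to cusps and to all log canonical threefold singularities whose exceptional divisor is an abelian surface.

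\begin{rem-plain}
We do not answer Question~\ref{ques} in full: singular loci of codimension four or more are not excluded here.
Remark~\ref{limit} explains where the method stops.
\end{rem-plain}

\subsection*{Generating the tangent bundle by few vector fields}

The proof of Theorem~\ref{main} does not exhibit any particular differential operator.
Instead, a growth estimate turns the hypothesis into a statement about vector fields.
Put $n = \dim X$.
Near the generic point of a component of $\sing X$ of codimension $c$, the tangent bundle of $\reg X$ has to be generated by $n + c - 2$ sections (Proposition~\ref{few}).
For $c = 2$, this means that $\sT_X$ is free.
For $c = 3$, we need the following result, which holds in any dimension.

\begin{thm}[Lipman--Zariski with one extra vector field] \label{extra}
Let $X$ be an $n$-dimensional log canonical variety which is smooth in codimension two.
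If the tangent bundle of $\reg X$ is generated by $n + 1$ global sections, then $X$ is smooth.
\end{thm}

Both numerical assumptions are optimal (Remark~\ref{sharp}).

With $n$ vector fields, one lifts them to a resolution and pairs them with the dual $1$-forms, whose poles are controlled by an extension theorem.
This argument goes back to van Straten and Steenbrink~\cite{SvS85}, see also~\cite{Fle88, GKKP11, GK14}.
With $n + 1$ vector fields, dual forms exist only on the members of an open cover of the resolution, so that extension theorems say nothing about them directly.
We show that their differences satisfy a first order differential equation, and that this equation admits only logarithmic poles.
The latter step rests on another idea of~\cite{SvS85}: the exterior derivative is exact on leading polar parts.

\section{Notation and basic facts}

Varieties are irreducible and defined over $\C$.
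A log canonical variety is by definition normal and has $\Q$-Cartier canonical divisor~\cite{KM98}.
We will use the following three results.

\begin{thm}[Extension of forms, {\cite[Thm.~1.5]{GKKP11}}] \label{ext}
Let $X$ be log canonical and $Y \to X$ a log resolution with reduced exceptional divisor $E$.
Then every regular $p$-form on $\reg X$ extends to a section of $\Olog p$.
\end{thm}

\begin{thm}[Lifting of vector fields, {\cite[Cor.~4.7]{GKK10}}] \label{lift}
Let $X$ be a normal variety, $B \subset X$ a reduced divisor and $Y \to X$ the functorial log resolution of $(X, B)$.
Let $E \subset Y$ be the union of the exceptional divisor and the strict transform of $B$.
Then every vector field on $X$ that is tangent to $B$ lifts to a section of $\sT_Y(-\log E)$.
\end{thm}

\begin{thm}[\cite{Dru14}, {\cite[Cor.~1.3]{GK14}}] \label{lz}
A log canonical variety with locally free tangent sheaf is smooth.
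\end{thm}

\subsection*{Residues}

The next statement is a version of the negativity lemma in which each component may use its own test form.

\begin{lem} \label{negativity}
Let $W$ be a complex manifold of dimension $d + 1 \ge 2$ and $G = \sum G_i \subset W$ an snc divisor with finitely many components, all of them projective.
Assume that there are real numbers $a_i > 0$ such that $-\sum a_i G_i$ is ample on every $G_j$.
For each $j$, let $\Theta_j \ne 0$ be a closed semipositive $(d-1, d-1)$-form on $G_j$.
\begin{enumerate}
\item\label{neg.1} If $\rho_i \in \C$ satisfy $\sum_i \rho_i \int_{G_j} \mathrm c_1(G_i) \wedge \Theta_j = 0$ for all $j$, then all $\rho_i$ are zero.
\item\label{neg.2} Let $(\eta_a)$ be a \v Cech $0$-cochain of $\Omega_W^1(\log G)$ whose coboundary $\zeta$ is holomorphic.
If $\int_{G_j} [\zeta] \wedge \Theta_j = 0$ for all $j$, then all $\eta_a$ are holomorphic.
\end{enumerate}
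In particular, every global section of $\Omega_W^1(\log G)$ is holomorphic.
\end{lem}

\begin{proof}
For~(\ref{neg.1}), choose $j$ such that $r = |\rho_j|/a_j$ is maximal, and put $m_i = \int_{G_j} \mathrm c_1(G_i) \wedge \Theta_j$.
Then $m_i \ge 0$ for $i \ne j$, and $\sum a_i m_i < 0$.
If $r > 0$, we get the contradiction
\[ r a_j |m_j| = \Big| \sum_{i \ne j} \rho_i m_i \Big| \le r \sum_{i \ne j} a_i m_i < r a_j |m_j|. \]

In~(\ref{neg.2}), the residues of the $\eta_a$ along $G_i$ glue to a constant $\rho_i$.
After refining the cover, choose local equations $z_{i,a}$ of $G_i$.
The forms $\eta_a - \sum_i \rho_i \, \dd \log z_{i,a}$ are holomorphic.
Hence $[\zeta] \in \HH^1(W, \Omega^1_W)$ equals $\sum \rho_i \mathrm c_1(G_i)$ up to a universal non-zero factor, and~(\ref{neg.1}) applies.
\end{proof}

\subsection*{Pole orders}

We measure poles along an exceptional divisor with a single real parameter.

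\begin{setup} \label{setup}
Let $X$ be a normal affine variety and $Z \subset X$ a smooth irreducible closed subvariety of codimension $c \ge 3$ such that $U = X \setminus Z$ is smooth.
Let $\pi \colon Y \to X$ be a projective resolution which is an isomorphism over $U$.
Assume that $E = \pi^{-1}(Z) = \sum E_i$ is an snc divisor, that all its strata are smooth over $Z$, and that $E$ supports a divisor $A = \sum a_i E_i$ with $-A$ ample.

By the negativity lemma~\cite[Lemma~3.39]{KM98}, all $a_i$ are positive.
We perturb them to real numbers that are linearly independent over $\Q$, and set $A_t = \lfloor tA \rfloor$ for $t \ge 0$.
A number $t > 0$ is a \emph{jump} if $t a_j$ is an integer for some $j$.
This index is then unique, and $A_{t - \varepsilon} = A_t - E_j$ for small $\varepsilon > 0$.
We write $\sN_t = \sO_Y(A_t)|_{E_j}$.

For a closed point $x \in Z$, choose $\dim Z$ functions on $X$ that vanish at $x$ and restrict to local coordinates on $Z$.
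Near $\pi^{-1}(x)$, their common zeros form a complex submanifold $W \subset Y$ of dimension $c$, on which $E$ cuts out the snc divisor $\pi^{-1}(x)$.
We call $W$ a \emph{slice}.
Lemma~\ref{negativity} applies to it.
\end{setup}

\begin{lem}[Vanishing] \label{vanishing}
Let $t$ be a jump with component $E_j$, and let $D$ be a divisor on $Y$ with $-D$ nef over $X$.
Then
\[ \HH^0 \big( E_j, \sN_t(D) \big) = \HH^1 \big( E_j, \sN_t(D) \big) = 0
\quad \text{and} \quad
\HH^0 \big( E_j, \Olog 1 \otimes \sN_t \big) = 0. \]
\end{lem}

\begin{proof}
The map $E_j \to Z$ is smooth and projective, and $Z$ is affine.
So it suffices to prove the corresponding statements on each connected component $G$ of a fibre.
We have $\dim G = c - 1 \ge 2$.
In the decomposition
\[ -A_t - D = (-tA - D) + \{ tA \}, \]
the first summand is ample on $G$.
The second does not contain $E_j$, and restricts to an snc divisor on $G$ with coefficients in $[0, 1)$.
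The first two groups therefore vanish by the Kawamata--Viehweg theorem.

Taking $D = 0$, we also see that $\sN_t^{-1}|_G$ is big.
The bundle $\Olog 1|_G$ has a filtration whose quotients are $\sO_G$ and $\Omega_G^1 \big( \log (E - E_j)|_G \big)$.
A big line bundle has no non-zero map to either of these, in the second case by the Bogomolov--Sommese theorem~\cite[Cor.~6.9]{EV92}.
\end{proof}

\begin{lem}[Removing poles from cochains] \label{cochains}
Let $(Y_a)$ be a finite affine open cover of $Y$, and put $U_a = Y_a \setminus E$.
\begin{enumerate}
\item\label{co.0} Let $\sG$ be $\sO_Y$ or $\Olog 1$, and let $s_a \in \sG(U_a)$.
If all differences $s_b - s_a$ extend to sections of $\sG$ over $Y_a \cap Y_b$, then each $s_a$ extends to $Y_a$.
\item\label{co.1} Every $1$-cocycle of $\sO_U$ for the cover $(U_a)$ is cohomologous to a cocycle that extends to the sets $Y_a \cap Y_b$.
\end{enumerate}
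\end{lem}

\begin{proof}
Let $t \ge 0$ be minimal such that the given cochain has poles bounded by $A_t$.
If $t > 0$, then $t$ is a jump.
In~(\ref{co.0}), the leading terms glue to a section of $\sG \otimes \sN_t$.
This section is zero by Lemma~\ref{vanishing}, which contradicts minimality.
In~(\ref{co.1}), the leading terms form a cocycle of $\sN_t$, and this is the coboundary of a $0$-cochain.
Lift that cochain to $\sO_Y(A_t)$ and subtract the coboundary of the lift.
This lowers $t$, and there are only finitely many jumps below $t$.
\end{proof}

\section{Tangent bundles generated by \texorpdfstring{$n+1$}{n+1} vector fields}

This section contains the proof of Theorem~\ref{extra}.

\begin{rem}[Sharpness of Theorem~\ref{extra}] \label{sharp}
On the surface $\C^2 / \pm 1$, the three vector fields coming from $\mathfrak{sl}_2$ generate the tangent bundle away from the origin.
So smoothness in codimension two is needed.
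The number $n + 1$ cannot be replaced by $n + 2$ either.
Indeed, the threefold $\C^3 / \pm 1$ has an isolated singularity, and five general linear vector fields generate the tangent bundle of its smooth locus, because five general sections generate $\sO_{\mathbb P^2}(1)^{\oplus 3}$.
\end{rem}

\subsection{Reductions}

Suppose that $X$ is as in Theorem~\ref{extra} and singular.
Let $Z$ be a component of $\sing X$, with generic point $z$.
We may shrink $X$ around $z$ whenever we like.
In particular, we take $X$ affine and $Z = \sing X$ smooth.
Let $v_0, \dots, v_n$ be vector fields that generate the tangent bundle of $U = X \setminus Z$.

Let $N$ be the Cartier index of $K_X$ at $z$, and let $X' \to X$ be the index one cover.
It is a $\mu_N$-cover which is \'etale over $U$, and $X'$ is log canonical~\cite[\S 5.2]{KM98}.
There is a single point $z'$ over $z$, and it has the same residue field.
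The $v_k$ lift to invariant vector fields on $X'$.

Assume for a moment that $X'$ is smooth at $z'$.
The lifts then form an $n \times (n+1)$ matrix which has maximal rank outside a set of codimension at least three.
Every component of the degeneracy locus of such a matrix has codimension at most two, so the lifts span the fibre of $\sT_{X'}$ at $z'$.
Therefore $\mu_N$ acts trivially on the fibre of $\Omega^1_{X'}$, on its subspace $\frm_{z'}/\frm_{z'}^2$, and hence on $\sO_{X', z'}$.
This forces $X' = X$, which is singular at $z$.
Thus $X'$ is in fact singular at $z'$, and we may replace $X$ by $X'$.

\begin{awlog}
The canonical sheaf of $X$ is free, with generator $\omega$.
\end{awlog}

Set $f_k = (-1)^k \omega(v_0, \dots, \widehat{v_k}, \dots, v_n)$ and $f = (f_0, \dots, f_n)$.
We have an exact sequence of vector bundles
\begin{equation} \label{euler}
0 \longrightarrow \sO_U \xrightarrow{\ f\ } \sO_U^{\oplus (n+1)} \xrightarrow{\ (v_k)\ } \sT_U \longrightarrow 0.
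\end{equation}
If some $f_k$ were a unit at $z$, then $\sT_X$ would be free near $z$, contrary to Theorem~\ref{lz}.
So the ideal $J = (f_0, \dots, f_n) \subset \sO_X$ has zero set $Z$.

\begin{clm} \label{resolution}
After shrinking $X$, there is a resolution $Y \to X$ as in Setup~\ref{setup} such that every $v_k$ lifts to a section of $\sT_Y(-\log E)$ and $J \sO_Y = \sO_Y(-D)$ for a divisor $D \ge E$ with support $E$.
\end{clm}

\begin{proof}
Let $I \supset J$ be the ideal generated by the functions $\omega(w_1, \dots, w_n)$, for arbitrary vector fields $w_i$ on $X$.
By the Leibniz rule for the Lie derivative, every vector field preserves $I$.
We show that $I$ is integral over $J$.

Consider the hypersurface $\Sigma = \{ \sum f_k y_k = 0 \} \subset X \times \mathbb A^{n+1}$ with its reduced structure.
It has pure dimension $2n$.
Its part over $U$ is the cotangent bundle of $U$, and its part over $Z$ has dimension at most $2n - 2$.
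Hence $\Sigma$ is irreducible, with coordinate ring $\sO(X)[v_0, \dots, v_n]$, and every regular function on the cotangent bundle of $U$ is integral over this ring.
This applies to any vector field $w$.
Let $V \supset \sO(X)$ be a discrete valuation ring of $\C(X)$.
Since $V[v_0, \dots, v_n]$ is a polynomial ring over $V$, it is normal, and so $w \in \sum V v_k$.
Thus $IV = JV$ for all $V$, as required.

All vector fields lift to the blowup of $I$, and by Seidenberg's theorem~\cite{Sei66} to its normalization $X_1$.
They preserve $I \sO_{X_1} = J \sO_{X_1}$, so they are tangent to the reduced divisor $B \subset X_1$ defined by this ideal.
Let $Y$ be the functorial log resolution of $(X_1, B)$ and apply Theorem~\ref{lift}.
All blowups involved have centres over $Z$, so $E$ supports an anti-ample divisor.
Finally, shrink $X$ until the strata of $E$ are smooth over $Z$.
\end{proof}

\subsection{The structure equations}

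Let $\Lambda^\bullet$ be the exterior algebra of the dual of $\sO_U^{\oplus(n+1)}$, with generators $e^0, \dots, e^n$.
Let $\iota$ be contraction with $f$, that is, the $\sO_U$-linear odd derivation with $\iota e^k = f_k$.
Dualizing~\eqref{euler}, we identify a $1$-form $\alpha$ with $\sum \alpha(v_k) e^k$, and
\[ \Omega_U^\bullet = \ker \iota \subset \Lambda^\bullet. \]

Choose a finite affine open cover $(Y_a)$ of $Y$ such that on each $Y_a$, some $f_{k(a)}$ generates $\sO_Y(-D)$.
On $U_a = Y_a \setminus E$, put $g_a = e^{k(a)} / f_{k(a)}$.
Then $\iota g_a = 1$ and $\Lambda^\bullet = \Omega^\bullet \oplus (g_a \wedge \Omega^\bullet)$.
The projection to the first summand is the algebra homomorphism
\[ p_a(\lambda) = \iota(g_a \wedge \lambda) = \lambda - g_a \wedge \iota \lambda. \]
We define the $1$-forms
\[ \theta_a^k = p_a(e^k) = e^k - f_k g_a \qquad \text{and} \qquad \xi_{ab} = g_b - g_a. \]
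The $\theta_a^k$ with $k \ne k(a)$ are dual to the frame $(v_k)_{k \ne k(a)}$ of $\sT_{U_a}$.
Directly from the definitions,
\begin{equation} \label{theta}
\theta_a^{k(a)} = 0, \qquad \theta_b^k - \theta_a^k = -f_k \xi_{ab}, \qquad \xi_{ab} = \theta_a^{k(b)} / f_{k(b)}.
\end{equation}

A section of $\Lambda^\bullet$ over $U_a$ or $U_a \cap U_b$ will be called \emph{regular} if its coefficients with respect to the $e^k$ extend across $E$.
Each $\iota(e^{k_0} \wedge \dots \wedge e^{k_p})$ is a $p$-form defined on all of $U$, so it has logarithmic poles by Theorem~\ref{ext}.
Consequently,
\begin{equation} \label{bound}
\lambda \text{ regular} \quad \Longrightarrow \quad \iota \lambda \in \Olog\bullet \ \text{ and } \ p_a(\lambda) \in \Olog\bullet(D).
\end{equation}

Next we extend the exterior derivative to an odd derivation $\partial_a$ of degree one of $\Lambda^\bullet|_{U_a}$.
The value $\partial_a g_a \in \Lambda^2$ can be prescribed freely.
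A derivation that vanishes on $\Omega^\bullet$ has the form $\lambda \wedge \iota(-)$, where $\lambda$ is its value on any $g \in \Lambda^1$ with $\iota g = 1$.
This defines $h_{ab} \in \Lambda^2$, $\eta_a \in \Lambda^1$ and $\kappa_a \in \Lambda^3$ by
\[ \partial_b - \partial_a = h_{ab} \wedge \iota, \qquad
\iota \partial_a + \partial_a \iota = \eta_a \wedge \iota, \qquad
\partial_a^2 = \kappa_a \wedge \iota. \]
Evaluating on $g_a$, we find $\eta_a = \iota \partial_a g_a$, so that $\eta_a$ is a $1$-form, and
\begin{equation} \label{cobound}
\eta_b - \eta_a = \iota h_{ab}, \qquad \kappa_b - \kappa_a = h_{ab} \wedge \eta_a + \partial_b h_{ab}.
\end{equation}
The $h_{ab}$ form a cocycle of the free sheaf $\Lambda^2$.
Changing the $\partial_a$ alters it by an arbitrary coboundary.
By Lemma~\ref{cochains}(\ref{co.1}), we may therefore impose the following.

\begin{awlog}
All $h_{ab}$ are regular.
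\end{awlog}

Since $X$ need not be Cohen--Macaulay, we cannot expect to achieve $h_{ab} = 0$.
The next claim shows that this does no harm.

\begin{clm} \label{eta}
Each $\eta_a$ extends to a section of $\Omega_Y^1$ over $Y_a$, and each $\kappa_a$ is regular.
\end{clm}

\begin{proof}
By~\eqref{bound}, \eqref{cobound} and Lemma~\ref{cochains}(\ref{co.0}), the $\eta_a$ have logarithmic poles.
It remains to show that their residues vanish, which can be checked on slices.

The forms $\alpha^{kl} = \iota(e^k \wedge e^l)$ are global sections of $\Olog 1$.
By Lemma~\ref{negativity} they have no poles.
Moreover,
\[ \alpha^{kl} \wedge \alpha^{rs} = f_r \, \iota(e^k \wedge e^l \wedge e^s) - f_s \, \iota(e^k \wedge e^l \wedge e^r) \]
is a section of $\Olog 2(-E)$.
Hence it pulls back to zero on every component $G_j$ of a fibre $\pi^{-1}(x)$, $x \in Z$.
The coboundary of $(\eta_a)$ is $\zeta = \sum_{k < l} h_{kl} \, \alpha^{kl}$, where the coefficients $h_{kl}$ of $h$ are cocycles of $\sO_Y$.

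Fix a K\"ahler form $\gamma$ on $G_j$ and put $d = \dim G_j \ge 2$.
If all $\alpha^{kl}$ pull back to zero on $G_j$, take $\Theta_j = \gamma^{d-1}$.
Otherwise, let $\alpha$ be a non-zero one among these pullbacks and take $\Theta_j = \sqrt{-1} \, \alpha \wedge \overline\alpha \wedge \gamma^{d-2}$.
In both cases $\alpha^{kl} \wedge \Theta_j = 0$ on $G_j$ for all $k, l$, so $\int_{G_j} [\zeta] \wedge \Theta_j = 0$.
The first assertion now follows from Lemma~\ref{negativity}(\ref{neg.2}).

The differences $\partial_b e^k - \partial_a e^k = f_k h_{ab}$ are regular, so the $\partial_a e^k$ are regular by Lemma~\ref{cochains}(\ref{co.0}).
As the $v_k$ are vector fields on $Y$, the forms $\eta_a$ are regular, and so is $\dd u$ for every local section $u$ of $\sO_Y$.
In particular, $\partial_b$ maps regular sections to regular sections.
Then $\kappa_b - \kappa_a$ is regular by~\eqref{cobound}, and we conclude by Lemma~\ref{cochains}(\ref{co.0}) once more.
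\end{proof}

\begin{clm}[Structure equations] \label{structure}
Put $\beta_a = p_a(\partial_a g_a) \in \Omega^2(U_a)$ and $\nabla_a = \dd + \eta_a \wedge (-)$.
Then
\[ \nabla_b \xi_{ab} = \beta_b - \beta_a - p_a(h_{ab}) \qquad \text{and} \qquad \nabla_a \beta_a = p_a(\kappa_a). \]
\end{clm}

\begin{proof}
We have $\partial_a g_a = \beta_a + g_a \wedge \eta_a$.
Therefore
\begin{align*}
\dd \xi_{ab} & = \partial_b g_b - \partial_a g_a - h_{ab} = \beta_b - \beta_a + g_b \wedge \eta_b - g_a \wedge \eta_a - h_{ab}, \\
\dd \beta_a & = \kappa_a - \partial_a g_a \wedge \eta_a + g_a \wedge \dd \eta_a.
\end{align*}
Apply the homomorphism $p_a$ to both lines.
It fixes differential forms, kills $g_a$ and sends $g_b$ to $\xi_{ab}$.
\end{proof}

\subsection{The dual forms have logarithmic poles}

\begin{prp} \label{logpoles}
Each $\theta_a^k$ extends to a section of $\Olog 1$ over $Y_a$.
\end{prp}

\begin{proof}
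Let $t \ge 0$ be minimal such that for all $a$ and $k$,
\[ \theta_a^k \in \Olog 1(A_t) \qquad \text{and} \qquad \beta_a \in \Olog 2(A_t + D). \]
By~\eqref{theta}, we then also have $\xi_{ab} \in \Olog 1(A_t + D)$.
Suppose that $t > 0$.
Then $t$ is a jump, with component $E_j$ say.
Set
\[ \sC^p = \Olog p \otimes \sN_t(D), \]
and denote the leading terms by
\[ \bar\theta_a^k \in \Olog 1 \otimes \sN_t, \qquad \bar\xi_{ab} \in \sC^1, \qquad \bar\beta_a \in \sC^2. \]
We will show that they all vanish, which contradicts the minimality of $t$.

The operators $\nabla_a$ preserve both $\Olog\bullet(A_t + D)$ and $\Olog\bullet(A_t + D - E_j)$, so they act on the quotient $\sC^\bullet$.
By~\eqref{bound} and Claim~\ref{eta}, the poles of $p_a(h_{ab})$ and $p_a(\kappa_a)$ are bounded by $D \le A_t + D - E_j$.
In $\sC^\bullet$, the structure equations thus become
\begin{equation} \label{leading}
\nabla_b \bar\xi_{ab} = \bar\beta_b - \bar\beta_a \qquad \text{and} \qquad \nabla_a \bar\beta_a = 0.
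\end{equation}

Let $w$ be an equation of $E_j$ that belongs to a local coordinate system adapted to $E$.
Contraction with $w \, \partial / \partial w$ induces a linear map $\res \colon \sC^p \to \sC^{p-1}$ which does not depend on the coordinates.
The Lie derivative along this vector field acts on $\sC^\bullet$ as multiplication by $-m$, where $m > 0$ is the coefficient of $E_j$ in $A_t + D$.
Since $\eta_a$ has no residue, Cartan's formula gives
\begin{equation} \label{cartan}
\res \circ \, \nabla_a + \nabla_a \circ \res = -m \quad \text{on } \sC^\bullet.
\end{equation}

We need the following observation.
Let $\varphi \colon \Olog 1|_{E_j} \to \sG$ be either the residue map to $\sG = \sO_{E_j}$ or the identity.
\begin{itemize}
\item[$(*)$] If $\varphi(\bar\xi_{ab}) = u_b - u_a$ for a $0$-cochain $(u_a)$ of $\sG \otimes \sN_t(D)$, then $u_a = 0$ and $\varphi(\bar\theta_a^k) = 0$ for all $a$ and $k$.
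\end{itemize}
To see this, regard $f_k$ as a section of $\sO_Y(-D)$.
By~\eqref{theta}, for each $k$ the sections $\varphi(\bar\theta_a^k) + f_k u_a$ glue to a global section of $\sG \otimes \sN_t$.
They are therefore zero by Lemma~\ref{vanishing}.
For $k = k(a)$ this says $u_a = 0$, and $(*)$ follows.

Now $(\res \bar\xi_{ab})$ is a cocycle of $\sN_t(D)$.
As $\sO_Y(-D)$ is globally generated, Lemma~\ref{vanishing} shows that it is a coboundary.
By $(*)$ for the residue map, $\res \bar\xi_{ab} = 0$.
Then~\eqref{leading} and~\eqref{cartan} yield
\[ -m \, \bar\xi_{ab} = \res \nabla_b \bar\xi_{ab} = \res \bar\beta_b - \res \bar\beta_a. \]
By $(*)$ for the identity, $\bar\theta_a^k = 0$ and $\res \bar\beta_a = 0$.
Finally,
\[ -m \, \bar\beta_a = \res \nabla_a \bar\beta_a + \nabla_a \res \bar\beta_a = 0. \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{extra}}

Fix a slice $W$ with compact divisor $G = \sum G_i$.
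The $f_k$ define a morphism $\phi \colon Y \to \mathbb P^n$ with $\phi^* \sO(1) = \sO_Y(-D)$.
By Lemma~\ref{negativity}(\ref{neg.1}), the divisor $D$ cannot be numerically trivial on all $G_i$.
So $\phi$ is non-constant on some component $G_j$.

For general $s \in \C^{n+1}$, let $S \subset W$ be the zero divisor of $\sum s_k f_k$, viewed as a section of $\sO_Y(-D)$.
By Bertini's theorem, $S$ is smooth near $G$ and meets all strata of $G$ transversally.
By Proposition~\ref{logpoles}, the forms $\sum_k s_k \theta_a^k$ have logarithmic poles, and $\xi_{ab} \in \Olog 1(D)$.
Their differences $-\big( \sum s_k f_k \big) \xi_{ab}$ therefore vanish along $S$.
Pulling back, we obtain a global section of $\Omega_S^1 \big( \log (G \cap S) \big)$.
It has no residues, by Lemma~\ref{negativity} applied to $S$.
Hence
\begin{equation} \label{incidence}
\sum_k s_k \big( \res_{G_j} \theta_a^k \big)(y) = 0
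\end{equation}
whenever $s$ is general and $y \in G_j \cap Y_a$ is mapped by $\phi$ into the hyperplane defined by $s$.

The pairs $(y, s) \in G_j \times \C^{n+1}$ satisfying this incidence condition form a vector bundle over $G_j$.
It dominates $\C^{n+1}$ because $\phi|_{G_j}$ is not constant.
So~\eqref{incidence} holds for all incident pairs with $y \in Y_a$.
It also holds if $s$ is the $k(a)$-th unit vector, since $\theta_a^{k(a)} = 0$, and this vector is not incident to any $y \in Y_a$.
By linearity, $\res_{G_j} \theta_a^k = 0$ for all $a$ and $k$.

On the other hand, let $w$ be a local equation of $E$ at a general point of $G_j \cap Y_a$.
Then
\[ \frac{\dd w}{w} = p_a \Big( \frac{\dd w}{w} \Big) = \sum_k \frac{v_k(w)}{w} \, \theta_a^k. \]
The functions $v_k(w)/w$ have no poles, because the $v_k$ are logarithmic vector fields.
So the right-hand side has residue zero along $G_j$, while the left-hand side has residue one.
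This contradiction shows that $X$ is smooth. \qed

\section{Proof of main results}

\subsection{From differential operators to vector fields}

The following proposition does not need log canonicity.
Its proof uses the Gelfand--Kirillov dimension, for which we refer to~\cite{KL00}.
This invariant has long been used to compare a ring of differential operators with a subalgebra, notably by Levasseur and Stafford~\cite{LS89}.

\begin{prp}[Few vector fields] \label{few}
Let $X$ be a normal variety of dimension $n$ such that $\sD_X$ is locally finitely generated as a right $\Delta_X$-module.
Let $Z \subset X$ be an irreducible closed subvariety of codimension $c \ge 2$.
After shrinking $X$ around the generic point of $Z$, the tangent bundle of $\reg X$ is generated by $n + c - 2$ global sections.
\end{prp}

\begin{proof}
We may assume that $X$ is affine, with coordinate ring $R$ and function field $K$.
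Write $T$, $\Delta$ and $\sD$ for the global sections of $\sT_X$, $\Delta_X$ and $\sD_X$, so that $\sD$ is a finitely generated right $\Delta$-module.
Let $\frp \subset R$ be the ideal of $Z$.
Let
\[ B = \bigoplus_{i \ge 0} B_i \subset \Sym_K (T \otimes_R K) \]
be the $R$-algebra generated by $T$.
It is a finitely generated domain of dimension $2n$.
Since $R$ is normal, $\frp$ contains a regular sequence $x, y$.
Consider the right $\Delta$-module $M = \sD / (x \sD + y \sD)$.

\begin{clm} \label{upper}
We have $\GK M \le 2n - 2$.
\end{clm}

\begin{proof}
The algebra $\Delta$ is finitely generated.
It embeds into the ring of differential operators of a smooth affine open subset of $X$, so $\GK \Delta \le 2n$.
If $P, Q \in \sD$ satisfy $yP = xQ$, then $P(R) \subset xR$ and hence $P \in x\sD$.
Left multiplication by $x$ on $\sD$ and by $y$ on $\sD / x\sD$ are thus injective endomorphisms of finitely generated right $\Delta$-modules.
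Passing to the cokernel of such an endomorphism lowers the dimension by at least one~\cite[Prop.~5.1]{KL00}.
\end{proof}

\begin{clm} \label{height}
No prime ideal of height one in $B$ contains $\frp$.
\end{clm}

\begin{proof}
Suppose that $\frP$ is such an ideal.
Let $\widetilde V$ be the localization of the normalization of $B$ at a prime over $\frP$.
Then $V = \widetilde V \cap K$ is a discrete valuation ring.
If $\tau$ is a uniformizer of $V$, then $\frp \subset \tau V$.

For $v \in T$, the Lie derivative along $v$ is a derivation of $B$.
By~\cite{Sei66}, it preserves the normalization of $B$ and hence $\widetilde V$.
So $v(V) \subset V$.
It follows that $L = V \cdot T \subset T \otimes_R K$ is closed under brackets.
Choose a $V$-basis $q_1, \dots, q_n$ of $L$.
The ordered monomials in the $q_i$ form a left $K$-basis of the ring of differential operators on $K$, and their $V$-span $\Delta_V$ is a ring containing $\Delta$.
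Filter the right $\Delta$-module $\Delta_V / \tau \Delta_V$ by order.
Its associated graded object is the polynomial ring $\Sym_{V/\tau}(L / \tau L)$, on which functions and vector fields act by multiplication with their symbols.

Since $\dim B / \frP = 2n - 1$, there are elements $b_1, \dots, b_{2n-1}$, each lying in $R$ or in $T$, that are algebraically independent over $\C$ modulo $\frP$.
The map from $B$ to the residue field of $\widetilde V$ has kernel $\frP$ and factors through $\Sym(L / \tau L)$.
So the symbols of the $b_i$ are algebraically independent in the latter ring.
Comparing terms of highest order, we see that for any non-zero $u \in \Delta_V / \tau \Delta_V$, the elements
\[ u \, b_1^{i_1} \cdots b_{2n-1}^{i_{2n-1}}, \qquad i_1, \dots, i_{2n-1} \ge 0, \]
are linearly independent over $\C$.
Every non-zero $\Delta$-submodule of $\Delta_V / \tau \Delta_V$ therefore has Gelfand--Kirillov dimension at least $2n - 1$.

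As $\sD$ is finitely generated over $\Delta$, there is a smallest integer $r$ with $\tau^r \sD \subset \Delta_V$.
Left multiplication by $\tau^r$ induces a non-zero map of right $\Delta$-modules $M \to \Delta_V / \tau \Delta_V$.
This contradicts Claim~\ref{upper}.
\end{proof}

By Claim~\ref{height}, we have $\dim B / \frp B \le 2n - 2$.
The graded algebra $B \otimes_R \C(Z)$ is generated in degree one, and its dimension is at most
\[ (2n - 2) - (n - c) = n + c - 2. \]
By graded Noether normalization, it is finite over the subalgebra generated by suitable $v_1, \dots, v_{n+c-2} \in T$.
By Nakayama's lemma, after shrinking $X$ we get $B_i = \sum_k v_k B_{i-1}$ for some $i \ge 1$.
Over $\reg X$, the algebra $B$ is the symmetric algebra of the tangent bundle.
There the last equality says that no non-zero cotangent vector is annihilated by all the $v_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

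Suppose that $\sing X$ has a component $Z$ of codimension $c \le 3$.
By normality, $c \in \{2, 3\}$.
Shrink $X$ so that $Z = \sing X$ and the conclusion of Proposition~\ref{few} holds.
If $c = 2$, then the tangent bundle of $\reg X$ is trivial.
The reflexive sheaf $\sT_X$ is then free, and $X$ is smooth by Theorem~\ref{lz}.
If $c = 3$, then $X$ is smooth by Theorem~\ref{extra}.
Either way, this contradicts $Z \ne \emptyset$. \qed

\subsection{Proof of Corollary~\ref{threefolds}}

If $\Delta_X = \sD_X$, then $\sing X$ has codimension at least four by Theorem~\ref{main}, so it is empty.
The converse is classical. \qed

\begin{rem}[Higher codimension] \label{limit}
For $c \ge 4$, Proposition~\ref{few} still applies, but the relations among the $n + c - 2$ vector fields form a bundle of rank $c - 2 \ge 2$.
In Section~3 there was a single relation $f$, and $\eta_a$ was a differential form because $\iota^2 = 0$.
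With several relations, the analogue of $\eta_a$ need not vanish on the relation bundle, and we have no substitute for Claim~\ref{eta}.
\end{rem}

\end{document}
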